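\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\opl}{\mathrm{opl}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\colax}{\mathrm{colax}}
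\newcommand{\str}{\mathrm{str}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\PsCat}{\mathbf{PsCat}}
\newcommand{\Dbl}{\mathbf{DblCat}}
\newcommand{\Alg}[2]{{#1}\mbox{-}\mathbf{PsAlg}_{#2}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\oT}{\overline{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\To}{\Rightarrow}
\newcommand{\tp}[1]{\langle #1\rangle}

\title{Monadicity of Internal Pseudo-Categories\\ without Preservation of Pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when pseudo-categories internal to the algebras of a 2-monad are themselves algebras for a 2-monad on pseudo-categories. This is known for 2-monads that preserve pullbacks. We prove it, up to 2-equivalence, for every accessible 2-monad on a locally presentable 2-category. Three counterexamples show that accessibility cannot be omitted, that the equivalence cannot be made an isomorphism, and that the known description of the lax morphisms can fail for a finitary 2-monad on $\Cat$. We also characterize the 2-monads for which the known theorem holds in its original levelwise form. As an application, we obtain monadicity results for proper double orthogonal factorization systems.
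\end{abstract}

\noindent\textbf{Keywords:} double categories, pseudo-categories, 2-monads, factorization systems.

\noindent\textbf{MSC Classification:} 18N10, 18N15, 18C15, 18A32.

\section{Introduction}

A structure on a double category can often be described in two ways. One may put the structure on the category of objects and on the category of proarrows, and ask the operations of the double category to respect it. Or one may ask for an action of a 2-monad on the double category as a whole. The first description is the easier one to check in examples, while the second supplies free objects and canonical notions of morphism.

Aberl\'e, Caviglia, Kukla, Maldonado, Mesiti, Pronk and Ralaivaosaona compared the two descriptions in their work on double orthogonal factorization systems (DOFS). Their general monadicity theorem \cite[Theorem 4.2]{dofs} starts from a 2-monad $T$ on a 2-category $\K$ that \emph{preserves pullbacks}. Applying $T$ at each level of a pseudo-category then gives 2-monads $\oT_\opl$ on $\PsCat_\opl(\K)$ and $\oT_\ps$ on $\PsCat_\ps(\K)$, and there are isomorphisms
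\begin{align}
\Alg{\oT_\opl}{\lax}&\cong\PsCat^{\mathrm s}_\opl(\Alg{T}{\lax}),\label{isolax}\\
\Alg{\oT_\ps}{\ps}&\cong\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps}).\label{isops}
\end{align}
This covers the squaring 2-monad on $\Cat$, whose normal pseudo-algebras are orthogonal factorization systems \cite{kt}. It does not cover the quotient 2-monad that describes \emph{proper} factorization systems \cite{grandis}. The right-hand sides of \eqref{isolax} and \eqref{isops} make sense for every $T$, so it is natural to ask whether the hypothesis is needed.

Our main result requires no preservation of limits.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $T$ be an accessible 2-monad on a locally presentable 2-category $\K$. There are 2-monads $\hT_\opl$ on $\PsCat_\opl(\K)$ and $\hT_\ps$ on $\PsCat_\ps(\K)$, together with 2-equivalences
\begin{align*}
\Alg{\hT_\opl}{\lax}&\simeq\PsCat^{\mathrm s}_\ps(\Alg{T}{\lax}),\\
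\Alg{\hT_\ps}{\ps}&\simeq\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps})
\end{align*}
that commute strictly with the forgetful 2-functors.
\end{theorem}

So both 2-monads exist and have the expected algebras. The statement differs from an unconditional form of \eqref{isolax} and \eqref{isops} in three respects: the lax morphisms in the first line are carried by pseudofunctors, isomorphisms have become 2-equivalences, and there is a size condition. None of these differences can be removed, whichever 2-monad one puts on pseudo-categories.

\begin{theorem}[Theorem \ref{thm:sharp}]
In the following, all comparisons are understood to be compatible with the forgetful 2-functors.
\begin{enumerate}
\item For the poset reflection on $\Cat$, no pseudomonad satisfies \eqref{isolax}, even up to biequivalence.
\item There is a finitary 2-monad on a locally presentable 2-category for which no 2-monad satisfies \eqref{isops} up to isomorphism.
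\item There is a 2-monad on $\Cat$ for which no pseudomonad satisfies either \eqref{isolax} or \eqref{isops}, even up to biequivalence.
\end{enumerate}
\end{theorem}

The 2-monads $\hT_\opl$ and $\hT_\ps$ are not computed levelwise. We also find the exact range of the levelwise theorem.

\begin{theorem}[Theorem \ref{thm:levelwise}]
Let $\K$ have split pullbacks. A 2-monad $T$ on $\K$ has levelwise liftings satisfying \eqref{isolax} and \eqref{isops} if and only if it preserves split pullbacks up to equivalence, in the sense of Definition \ref{def:split}.
\end{theorem}

We do not characterize the 2-monads for which \eqref{isolax} holds on its own.

Besides \cite{dofs}, the closest earlier results concern enhanced 2-sketches. Arkor, Bourke and Ko \cite{abk} prove that two sketched structures can be internalized in either order, and we use their notion of transformation. Ko \cite{ko} proves that the models of such a sketch with tight cones are monadic over the models of its tight part. For pseudo-categories that forgetful functor discards the composition, whereas ours keeps the composition and discards the action of $T$. The biadjoints of \cite{bkp,nunes} and the pseudomonadicity theorem of \cite{lmv} lead one to expect the second line of Theorem \ref{intro:main} in a weaker form, with a pseudomonad and a biequivalence. We argue directly, which gives strict 2-monads and also handles oplax functors. The device of controlling weak morphisms through comma objects is due to Blackwell, Kelly and Power \cite{bkp}, Lack \cite{lack} and Bourke \cite{bourke}.

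\subsection*{Outline of the paper}

Section \ref{sec:diagrams} embeds pseudo-categories in a 2-category of diagrams on which every 2-monad acts. Section \ref{sec:levelwise} characterizes levelwise monadicity, and Section \ref{sec:main} proves the main theorem. The three counterexamples are in Section \ref{sec:sharp}. Section \ref{sec:proper} applies the results to proper DOFS.

\subsection*{Notation}

We follow \cite{dofs}. Pseudo-categories \cite{mf}, their functors and pseudo-algebras are all normal. The 2-category $\PsCat_\opl(\K)$ consists of pseudo-categories in $\K$, oplax functors and levelwise transformations, and $\PsCat_\ps(\K)$ has only the pseudofunctors. For $\K=\Cat$ we write $\Dbl_\opl$ and $\Dbl_\ps$. The superscript $\mathrm s$ selects the pseudo-categories of algebras whose source, target and identity are strict morphisms, with pullbacks lifted from $\K$. Limits are strict 2-limits. Juxtaposition denotes horizontal composition and a dot denotes vertical composition.

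Let $(T,\eta,\mu)$ be a 2-monad. Consider triples $(A,Q,\omega)$ with $Q\colon TA\to A$ and an invertible $\omega\colon Q\,TQ\To Q\mu$ such that $Q\eta=1$ and $\omega\eta_{TA}=1=\omega\,T\eta$. A \emph{lax morphism} between triples is a 1-cell $h$ with $\bar h\colon Q'\,Th\To hQ$ such that $\bar h\eta=1$ and
\begin{equation}\label{mor}
(\bar h\mu)\cdot(\omega'\,T^2h)=(h\omega)\cdot(\bar h\,TQ)\cdot(Q'\,T\bar h).
\end{equation}
Lax morphisms of triples compose by pasting. They are \emph{pseudo} or \emph{strict} when $\bar h$ is invertible or an identity, and \emph{colax} morphisms have $\bar h$ reversed. An \emph{algebra 2-cell} $\gamma\colon h\To h'$ satisfies $\bar h'\cdot(Q'\,T\gamma)=(\gamma Q)\cdot\bar h$.

A triple is a \emph{pseudo-algebra} when $(Q,\omega)\colon(TA,\mu,1)\to(A,Q,\omega)$ satisfies \eqref{mor}; this is the usual associativity axiom. Note that \eqref{mor} says precisely that $\bar h$ is an algebra 2-cell
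\begin{equation}\label{cell}
\bar h\colon(Q',\omega')\,Th\To(h,\bar h)(Q,\omega).
\end{equation}
We write $\Alg{T}{v}$ for the 2-category of pseudo-algebras and $v$-morphisms, where $v\in\{\ps,\lax,\colax\}$. The letter $w$ always ranges over $\{\opl,\ps\}$.

\section{Pseudo-categories as diagrams}\label{sec:diagrams}

In this section we separate the operations of a pseudo-category from its pullback conditions. An arbitrary 2-monad preserves the former, and this is enough to describe pseudo-categories of algebras. We use a special case of the enhanced sketches of \cite{abk}.

\begin{definition}
A \emph{sketch} is a small 2-category $\sS$ with a wide subcategory of \emph{tight} 1-cells and a set of \emph{marked} cones in that subcategory. A \emph{diagram} is a 2-functor $X\colon\sS\to\K$. It is a \emph{model} if it sends the marked cones to limit cones.

A \emph{transformation} $F\colon X\to Y$ has components $F_n\colon X_n\to Y_n$ and, for $f\colon n\to k$, 2-cells $F_f\colon F_k\,Xf\To Yf\,F_n$. These are identities for tight $f$, and satisfy
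\[
F_{gf}=(Yg\,F_f)\cdot(F_g\,Xf),\qquad (Y\tau\,F_n)\cdot F_f=F_{f'}\cdot(F_k\,X\tau)\quad\text{for }\tau\colon f\To f'.
\]
We call $F$ \emph{pseudo} or \emph{strict} if all $F_f$ are invertible or identities. Composition is given by $(GF)_f=(G_fF_n)\cdot(G_kF_f)$. A \emph{modification} $\gamma\colon F\To G$ is a family $\gamma_n\colon F_n\To G_n$ with $G_f\cdot(\gamma_k\,Xf)=(Yf\,\gamma_n)\cdot F_f$.

Diagrams, transformations and modifications form a 2-category $\M_\opl$, and the pseudo transformations form $\M_\ps$. We write $\Mod_w\subseteq\M_w$ for the full sub-2-category of models.
\end{definition}

\begin{construction}
We describe a sketch $\sP$ whose objects are the natural numbers. For $0\le j\le l\le n$, a \emph{word} from the vertex $j$ to the vertex $l$ is a bracketing of the string of letters $p_{j+1}\cdots p_l$. It is empty if $j=l$. Consecutive words have a product $u*u'$, for which empty words are strict units.

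A 1-cell $n\to k$ consists of vertices $0\le j_0\le\dots\le j_k\le n$ and a tuple $\tp{u_1,\dots,u_k}$ of words joining them. Composition is substitution. A 1-cell is tight if each of its words has at most one letter. There is one 2-cell between parallel 1-cells with the same vertices, and there are no other 2-cells. For $n\ge2$ we mark the cone of letters $p_j\colon n\to1$, which presents $n$ as $1\times_0\dots\times_01$.

Thus $\sP$ contains $s,t\colon1\to0$ and $i\colon0\to1$, the word $m=p_1*p_2\colon2\to1$, the tight 1-cells $e_1=\tp{1,it}$ and $e_2=\tp{is,1}$ from $1$ to $2$, and the 2-cell $\alpha\colon(p_1*p_2)*p_3\To p_1*(p_2*p_3)$.

Let $\sP_0$ be $\sP$ with its non-identity 2-cells removed. A model of $\sP_0$ is a reflexive graph, with a choice of iterated pullbacks, and a strictly unital composition. By the coherence theorem for bicategories \cite{mlp}, applied representably, extending it to $\sP$ amounts to giving an associator that satisfies the pentagon and triangle axioms. So the models of $\sP$ are the pseudo-categories.
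\end{construction}

\begin{lemma}\label{lem:triples}
Let $X$ be a diagram and $Y$ a model of $\sP_0$.
\begin{enumerate}
\item Transformations $F\colon X\to Y$ correspond bijectively to triples $(F_0,F_1,\varphi)$ in which $F_0,F_1$ commute with $s,t,i$, and $\varphi=F_m\colon F_1\,Xm\To Ym\,\tp{F_1Xp_1,F_1Xp_2}$ satisfies
\begin{equation}\label{normal}
Ys\,\varphi=1,\qquad Yt\,\varphi=1,\qquad\varphi\,Xe_1=1,\qquad\varphi\,Xe_2=1.
\end{equation}
The transformation is pseudo if and only if $\varphi$ is invertible.
\item Modifications correspond to pairs $(\gamma_0,\gamma_1)$ that satisfy the modification axiom at $s,t,i$ and $m$.
\item If $X$ and $Y$ are defined on $\sP$, then $F$ is natural in all 2-cells as soon as it is natural in $\alpha$.
\end{enumerate}
In particular $\Mod_w=\PsCat_w(\K)$ for the sketch $\sP$.
\end{lemma}

\begin{proof}
Since the letters are tight, we must have $F_n=\tp{F_1Xp_1,\dots,F_1Xp_n}$, and $F_{\tp{u_1,\dots,u_k}}$ must have components $F_{u_j}$. Moreover $F_u=1$ if $u$ has at most one letter, and
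\[
F_{u*u'}=(Ym\,\tp{F_u,F_{u'}})\cdot(\varphi\,X\tp{u,u'}).
\]
So $F$ is determined by its triple. Conversely, take this formula as a recursive definition for non-empty $u,u'$. By the first two equations of \eqref{normal}, $Ys$ and $Yt$ send every $F_u$ to an identity, so the required tuples of 2-cells exist. By the last two, the formula remains true when $u$ or $u'$ is empty. Induction on $u$ now gives $F_{uf}=(Yu\,F_f)\cdot(F_u\,Xf)$, and the composition axiom follows by projecting. This proves (i).

For (ii), the components $\gamma_n$ are forced in the same way and satisfy the axiom at tight 1-cells. The axiom is stable under composition and tupling, and these operations generate all 1-cells from $m$ and the tight ones.

For (iii), the 2-cells in which $F$ is natural are closed under vertical composition, inversion, whiskering and tupling. These operations generate all 2-cells from $\alpha$ and identities, since any two bracketings are connected by elementary rebracketings.

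Finally, when $X$ is a model, naturality in $\alpha$ is the hexagon axiom for an oplax functor.
\end{proof}

\begin{notation}
For any sketch, a 2-monad $T$ on $\K$ acts on $\M_w$ by postcomposition, with strict unit and multiplication. We denote this 2-monad by $T$ as well. Let $\B^v_w$ be the 2-category of its pseudo-algebras \emph{whose carrier is a model}, with $v$-morphisms and algebra 2-cells. Let $\C_w\subseteq\B_w^\lax$ be the locally full sub-2-category of the morphisms whose underlying transformation is pseudo.
\end{notation}

The next result is the regrouping of data that underlies \cite[Theorem 4.2]{dofs} and the symmetry theorem of \cite{abk}. We record that it needs no hypothesis on $T$.

\begin{proposition}\label{prop:regroup}
For the sketch $\sP$ and any 2-monad $T$, there are isomorphisms
\begin{gather*}
\B^\lax_\opl\cong\PsCat^{\mathrm s}_\opl(\Alg{T}{\lax}),\qquad
\C_\opl\cong\PsCat^{\mathrm s}_\ps(\Alg{T}{\lax}),\\
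\B^\ps_\ps\cong\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps})
\end{gather*}
that leave all underlying data in $\K$ unchanged.
\end{proposition}

\begin{proof}
A pseudo-algebra $(X,Q,\omega)$ in $\M_\opl$ consists of pseudo-algebras $(X_n,Q_n,\omega_n)$ and 2-cells $Q_f\colon Q_k\,TXf\To Xf\,Q_n$. The equation $Q\eta=1$ at $f$ reads $Q_f\eta=1$, and the modification axiom for $\omega$ at $f$ is \eqref{mor} for $(Xf,Q_f)$. The transformation axioms for $Q$ say that these lax morphisms depend functorially on $f$, that they are strict for tight $f$, and that each $X\tau$ is an algebra 2-cell. So $(X,Q,\omega)$ is a diagram in $\Alg{T}{\lax}$ that sends tight 1-cells to strict morphisms.

A lax morphism $(F,\bar F)$ consists of a transformation $F$ and lax morphisms $(F_n,\bar F_n)$, subject to the modification axiom
\[
(F_fQ_n)\cdot(F_kQ_f)\cdot(\bar F_k\,TXf)=(Yf\,\bar F_n)\cdot(Q'_f\,TF_n)\cdot(Q'_k\,TF_f).
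\]
This says that $F_f$ is an algebra 2-cell. Hence $(F,\bar F)$ is a transformation of diagrams in $\Alg{T}{\lax}$. On both sides the 2-cells are the modifications whose components are algebra 2-cells.

It remains to compare the pullback conditions. Let $P$, with projections $p,p'$, be the pullback in $\K$ of two strict morphisms out of $(A,Q,\omega)$ and $(A',Q',\omega')$. The only structure on $P$ that makes the projections strict is given by $\tp{Q\,Tp,Q'\,Tp'}$ and $\tp{\omega\,T^2p,\omega'\,T^2p'}$. A cone of lax morphisms $(h,\bar h)$, $(h',\bar h')$ factors uniquely through it as $(\tp{h,h'},\tp{\bar h,\bar h'})$, which is pseudo or strict if both legs are. Cones of 2-cells factor likewise. All axioms are verified by projecting. So $P$ is a pullback of algebras, and the same holds for iterated pullbacks.

Lemma \ref{lem:triples} now gives the first isomorphism. The other two follow by requiring the appropriate 2-cells to be invertible.
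\end{proof}

\section{Levelwise monadicity}\label{sec:levelwise}

In this section we find a necessary and sufficient condition for \eqref{isolax} and \eqref{isops} to hold with 2-monads that are computed levelwise. The sketch is $\sP$ throughout.

\begin{definition}\label{def:split}
Let $f\colon A\to B$ and $f'\colon A'\to B$ have sections $a$ and $a'$. As in \cite{mfvdl}, we call $P=A\times_BA'$ a \emph{split pullback}. It has injections $e=\tp{1,a'f}\colon A\to P$ and $e'=\tp{af',1}\colon A'\to P$. Write $\bar e,\bar e'$ for the injections of $TA\times_{TB}TA'$.

We say that $T$ \emph{preserves split pullbacks up to equivalence} if every such comparison
\[
c\colon T(A\times_BA')\longrightarrow TA\times_{TB}TA'
\]
is an equivalence and has a section $\sigma$ with $\sigma\bar e=Te$ and $\sigma\bar e'=Te'$.
\end{definition}

\begin{definition}
A 2-monad on $\PsCat_w(\K)$ is a \emph{levelwise lifting} of $T$ if its 2-functor, unit and multiplication are given by those of $T$ on underlying reflexive graphs. We say that it \emph{satisfies} \eqref{isolax} or \eqref{isops} if there is such an isomorphism that changes neither the underlying pseudo-category $C$ nor the actions of $T$ on $C_0$ and $C_1$.
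\end{definition}

The liftings and isomorphisms of \cite{dofs} are of this kind.

Let $\Sigma$ be the class of pseudo transformations $r$ between diagrams such that $r_0$ and $r_1$ are identities and every $r_n$ is an equivalence. It is closed under composition and under application of $T$.

\begin{lemma}\label{lem:sigma}
If $r\colon X\to Y$ is in $\Sigma$ and $D$ is a model, then precomposition with $r$ is an isomorphism of categories $\M_w(Y,D)\to\M_w(X,D)$.
\end{lemma}

\begin{proof}
In terms of Lemma \ref{lem:triples}, precomposition fixes $F_0,F_1$ and sends $\varphi$ to $(\varphi r_2)\cdot(F_1r_m)$. This is a bijection on 2-cells that preserves and reflects invertibility, because $r_2$ is an equivalence and $r_m$ is invertible. It preserves and reflects \eqref{normal}, because $r_m$ satisfies \eqref{normal} and $r_2\,Xe_j=Ye_j$.

Let $u$ be the domain of $\alpha$. Since $r$ is natural in $\alpha$, the two sides of the naturality equation for $Fr$ are those for $F$, whiskered with $r_3$ and precomposed with the invertible 2-cell $F_1r_u$. So one equation holds if and only if the other does. The same argument, with $r_2$ and $F_1r_m$, applies to the modification axiom at $m$.
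\end{proof}

\begin{theorem}\label{thm:levelwise}
Let $T$ be a 2-monad on a 2-category $\K$ with split pullbacks. The following are equivalent:
\begin{enumerate}
\item $T$ preserves split pullbacks up to equivalence;
\item $T$ has levelwise liftings $\oT_\opl$ and $\oT_\ps$ that satisfy \eqref{isolax} and \eqref{isops};
\item $T$ has a levelwise lifting $\oT_\ps$ that satisfies \eqref{isops}.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i)$\To$(ii). For a pseudo-category $C$ with composition $\otimes$, we first construct a pseudo-category $Y$ and a map $r\colon TC\to Y$ in $\Sigma$. This is an internal version of the passage from a Segal-type diagram to a bicategory, as in \cite{lp}.

Let $Y$ have the reflexive graph $TC_1\rightrightarrows TC_0$, and let $r_n\colon TC_n\to Y_n$ be the comparisons with its iterated pullbacks. The map $r_{n+1}$ is the comparison for the split pullback $C_n\times_{C_0}C_1$, followed by a pullback of $r_n$. An equivalence with a section is the same as a representably fully faithful split epimorphism, and these are stable under composition and pullback. So every $r_n$ is an equivalence.

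Let $\sigma$ be the section of $r_2$ given by (i), and put $Ym=(T\otimes)\sigma$. This composition has the correct source and target. It is strictly unital because $\sigma\,Ye_j=TCe_j$. Hence $Y$ is a model of $\sP_0$. Let $\zeta\colon1\To\sigma r_2$ be the unique 2-cell with $r_2\zeta=1$. It is invertible, and $\zeta\,TCe_j=1$ since $r_2$ is faithful. Therefore $(T\otimes)\zeta$ satisfies \eqref{normal}, and by Lemma \ref{lem:triples} it makes $r$ a pseudo transformation on $\sP_0$. For $\tau\colon f\To f'\colon n\to k$, define $Y\tau$ by
\[
(Y\tau\,r_n)\cdot r_f=r_{f'}\cdot(r_k\,TC\tau).
\]
This equation has exactly one solution and is stable under vertical composition and whiskering. So $Y$ becomes a model of $\sP$ and $r$ lies in $\Sigma$. We write $\oT C=Y$ and $r_C=r$.

By Lemma \ref{lem:sigma}, $\oT$ extends uniquely to a 2-functor on $\PsCat_w(\K)$ for which $r$ is 2-natural. Define $r^{(j)}\colon T^jC\to\oT^jC$ by $r^{(0)}=1$ and $r^{(j+1)}=r_{\oT^jC}\,Tr^{(j)}$. These maps lie in $\Sigma$, so they induce isomorphisms
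\begin{equation}\label{powers}
\M_w(\oT^jC,D)\cong\M_w(T^jC,D)
\end{equation}
for all models $D$. Define $\bar\eta=r\eta$, and define $\bar\mu$ by $\bar\mu r^{(2)}=r\mu$. Both are 2-natural by \eqref{powers}. The two unit laws, precomposed with $r$, become $r\mu\eta_T=r=r\mu\,T\eta$. The associative law, precomposed with $r^{(3)}$, becomes $r\mu\,T\mu=r\mu\mu_T$. So $\oT$ is a 2-monad, and it is levelwise since $r_0$ and $r_1$ are identities.

By \eqref{powers}, the assignments $(C,Q,\omega)\mapsto(C,Qr,\omega r^{(2)})$ and $(h,\bar h)\mapsto(h,\bar hr)$ are bijections on data. An axiom for pseudo-algebras, morphisms or 2-cells with domain $\oT^jC$ becomes the corresponding axiom for $T$ when it is precomposed with $r^{(j)}$. Thus $\Alg{\oT_w}{v}\cong\B^v_w$, and Proposition \ref{prop:regroup} gives (ii).

The implication (ii)$\To$(iii) is trivial. We prove (iii)$\To$(i). For any $C$, the free algebra $\oT C$ corresponds to an object $(\oT C,Q,\omega)$ of $\B^\ps_\ps$ with $Q_0=\mu_{C_0}$ and $Q_1=\mu_{C_1}$. Then $r=Q\,T\bar\eta_C\colon TC\to\oT C$ is a pseudo transformation with $r_0$ and $r_1$ identities. So $r_2$ is the canonical comparison, and the composition $\boxtimes$ of $\oT C$ satisfies
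\begin{equation}\label{boxtimes}
T\otimes\;\cong\;\boxtimes\,r_2.
\end{equation}

Take a split pullback $P$ as in Definition \ref{def:split}, with projections $p,p'$, and put $o=\tp{a,a'}\colon B\to P$. Let $C$ be the kernel pair of $P\to B$, so that $C_0=P$ and $C_1=P\times_BP$. Define
\[
k=\tp{e,of}\colon A\to C_1,\qquad k'=\tp{of',e'}\colon A'\to C_1,\qquad\pi=\tp{ps,p't}\colon C_1\to P.
\]
Since $tk=of$ and $sk'=of'$, we can form
\[
\sigma=T\pi\,\boxtimes\,(Tk\times_{To}Tk')\colon TA\times_{TB}TA'\to TP.
\]
We have $p\pi=ps$ and $psk=1$, so $Tp\,\sigma$ is the first projection. Likewise $Tp'\,\sigma$ is the second, and hence $c\sigma=1$.

Next let $j=\tp{kp,k'p'}\colon P\to C_2$. Then $(Tk\times_{To}Tk')c=r_2\,Tj$ and $\pi{\otimes}j=\pi\tp{ep,e'p'}=1$. By \eqref{boxtimes} we get $\sigma c\cong T(\pi{\otimes}j)=1$.

Finally $k'a'f=iof=itk$. Strict unitality of $\boxtimes$ therefore gives $\sigma\bar e=T(\pi k)=Te$. By symmetry, $\sigma\bar e'=Te'$.
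\end{proof}

\begin{remark}
If $T$ preserves pullbacks then $TC$ is already a model. We may then take $r=1$, and we recover \cite[Theorem 4.2]{dofs}.

For $\K=\Cat$, condition (i) says exactly that each $c$ is fully faithful and surjective on objects. Indeed, a section of such a functor can be chosen freely on objects. The prescriptions on the images of $\bar e$ and $\bar e'$ agree, since an object in both images comes from $TB$, and $ea=e'a'$.
\end{remark}

\begin{example}
Every additive functor between abelian categories preserves split pullbacks. So for any ring $R$, the theorem applies to $R\otimes-$ on the 2-category of categories internal to abelian groups. This 2-monad preserves all pullbacks only when $R$ is flat over $\mathbb Z$.
\end{example}

\begin{example}
For a category $A$, let $TA$ have as objects the pairs $(x,U)$ where $U$ is a finite set of objects containing $x$, and put $TA((x,U),(y,V))=A(x,y)$. Singletons and unions make $T$ a 2-monad on $\Cat$. Each comparison $c$ is fully faithful. It is surjective on objects, since a matching pair $(x,U)$, $(x',U')$ is the image of $((x,x'),U\times_BU')$. So the theorem applies, although $c$ is not injective on objects for $A=A'=\{0,1\}$ and $B=1$.
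\end{example}

\section{Monadicity for accessible 2-monads}\label{sec:main}

In this section we prove the main theorem. We construct free algebras with respect to the strictest morphisms, and then identify the pseudo-algebras of the resulting 2-monad. We work with an arbitrary sketch $\sS$, and assume that $\K$ has comma and iso-comma objects.

Call a morphism of $\B_w^\lax$ \emph{doubly strict} if it is a strict morphism of algebras and its underlying transformation is strict. These morphisms form a category $\B_w^\str$. Let $U$ be the forgetful functor from $\B^\str_w$ to the underlying category of $\Mod_w$.

\begin{lemma}\label{lem:free}
If $\K$ is locally presentable and $T$ is accessible, then $U$ has a left adjoint.
\end{lemma}

\begin{proof}
We use three standard facts. Accessible categories and accessible functors are closed under small products, inserters, equifiers and inverters \cite[Theorem 5.1.6]{mp}. A complete accessible category is locally presentable \cite[Corollary 2.47]{ar}. A continuous accessible functor between locally presentable categories has a left adjoint \cite[Theorem 1.66]{ar}.

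Let $\mathbf 2$ and $\mathbf I$ be the free-living arrow and isomorphism. Cotensors with them are continuous accessible endofunctors of $\K$. An object of $\B^\str_w$ is a family $(X_n)$ of objects of $\K$ with a set of operations
\begin{gather*}
Xf\colon X_n\to X_k,\qquad X\tau\colon X_n\to X_k^{\mathbf 2},\qquad Q_n\colon TX_n\to X_n,\\
Q_f\colon TX_n\to X_k^{\mathbf 2},\qquad\omega_n\colon T^2X_n\to X_n^{\mathbf I},
\end{gather*}
where $Q_f$ has codomain $X_k^{\mathbf I}$ if $w=\ps$. The morphisms are the families that commute with the operations. Families with operations form an inserter. One equifier imposes the boundaries of the 2-cells, and a second imposes the remaining equations. An inverter then imposes the limit conditions. So $\B_w^\str$ is accessible, and so are the functors $X\mapsto X_n$. The codomain of each operation is a continuous functor of the family, and limits commute with limits. Hence $\B^\str_w$ has limits, computed componentwise, and is locally presentable.

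Fix a model $C$. The set of morphisms $C\to UB$ is cut out by successive equalizers from a small product of hom-sets $\K(C_n,B_k^J)$, with $J$ equal to $1$, $\mathbf 2$ or $\mathbf I$. The equations also take values in small products of such hom-sets. So this set is a continuous accessible functor of $B$, and is therefore representable.
\end{proof}

From now on $T$ is any 2-monad for which $U$ has a left adjoint $L$. We write $\iota$ for the unit and $\varepsilon$ for the counit, and usually omit $U$.

\begin{lemma}\label{lem:comma}
Let $h\colon B\to B'$ be in $\C_w$. There are doubly strict morphisms $p\colon P\to B$ and $q\colon P\to B'$ and an algebra 2-cell $\kappa\colon q\To hp$ with the following properties.
\begin{enumerate}
\item They form a comma object in $\M_w$.
\item For an algebra $Z$, a transformation $z\colon Z\to P$ is doubly strict if $pz$ and $qz$ are doubly strict and $\kappa z$ is an algebra 2-cell.
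\end{enumerate}
If $\bar h$ is invertible, the same holds with an iso-comma object. For every $h$ in $\B_w^\colax$, the same holds with a comma object $\kappa\colon hp\To q$.
\end{lemma}

\begin{proof}
Form the comma objects $\kappa_n\colon q_n\To h_np_n$ in $\K$. For $f\colon n\to k$, define $Pf$ by
\[
p_k\,Pf=Bf\,p_n,\qquad q_k\,Pf=B'f\,q_n,\qquad\kappa_k\,Pf=(h_f^{-1}p_n)\cdot(B'f\,\kappa_n).
\]
Let $P\tau$ have components $B\tau\,p_n$ and $B'\tau\,q_n$. The transformation axioms for $h$ show that $P$ is a 2-functor. It is a model, because $h$ is strict on tight 1-cells and comma objects commute with limits. By construction $p$ and $q$ are strict and $\kappa$ is a modification.

Suppose we are given $F\colon Z\to B$, $G\colon Z\to B'$ and $\gamma\colon G\To hF$. They induce maps $z_n\colon Z_n\to P_n$. A 2-cell $z_f$ with components $F_f$ and $G_f$ exists exactly when
\[
(B'f\,\gamma_n)\cdot G_f=(h_fF_n)\cdot(h_kF_f)\cdot(\gamma_k\,Zf),
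\]
and this is the modification axiom for $\gamma$. The 2-cell $z_f$ is invertible, or an identity, when both components are. The axioms for $z$ and the two-dimensional universal property follow because $p_n$ and $q_n$ are jointly faithful. This proves (i).

Now define $Q_P\colon TP\to P$ by
\[
pQ_P=Q\,Tp,\qquad qQ_P=Q'\,Tq,\qquad\kappa Q_P=(\bar h\,Tp)\cdot(Q'\,T\kappa).
\]
We have $Q_P\eta=1$ because $\bar h\eta=1$. Equation \eqref{mor}, whiskered with $T^2p$ and precomposed with $Q'\,TQ'\,T^2\kappa$, says that $\omega\,T^2p$ and $\omega'\,T^2q$ are the components of a 2-cell $\omega_P$. The axioms for $\omega_P$ hold after composing with $p$ and $q$, and hence hold. Then $p,q$ are doubly strict and $\kappa$ is an algebra 2-cell.

In (ii), we have already seen that $z$ is a strict transformation. The maps $zQ_Z$ and $Q_P\,Tz$ agree after composing with $p$, $q$ and $\kappa$, so they are equal. Similarly $z\omega_Z=\omega_P\,T^2z$.

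The iso-comma case is identical. In the colax case we use the formulas
\[
\kappa_k\,Pf=(B'f\,\kappa_n)\cdot(h_fp_n),\qquad\kappa Q_P=(Q'\,T\kappa)\cdot(\bar h\,Tp).
\]
They do not involve an inverse of $h_f$, and the condition for $z_f$ to exist is again the modification axiom, now for $\gamma\colon hF\To G$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $g\colon LC\to B$ be doubly strict and let $h\colon LC\to B$ be in $\C_w$. Every modification $g\iota\To h\iota$ extends uniquely to an algebra 2-cell $g\To h$. If the modification and $\bar h$ are invertible, then so is the extension.

For $h$ in $\B_w^\colax$, every modification $h\iota\To g\iota$ extends uniquely to an algebra 2-cell $h\To g$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:comma} to $h$. By (i), modifications $g\iota\To h\iota$ correspond to transformations $z\colon C\to P$ with $pz=\iota$ and $qz=g\iota$. By adjunction, these correspond to doubly strict $z'\colon LC\to P$ with $pz'=1$ and $qz'=g$. By (i) and (ii), these correspond to algebra 2-cells $\kappa z'\colon g\To h$. The other two claims follow from the other two forms of Lemma \ref{lem:comma}.
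\end{proof}

Taking $h$ doubly strict shows that $L\dashv U$ is a 2-adjunction. We define $\hT_w=UL$, a 2-monad on $\Mod_w$. For the rest of the section we abbreviate it to $S$ and write $\nu=U\varepsilon L$ for its multiplication. The transformations $\nu_C$ and $SF$ are always strict.

\begin{lemma}\label{lem:pseudo}
The structure map of a pseudo-$S$-algebra is a pseudo transformation. So is the underlying transformation of a lax morphism of pseudo-$S$-algebras.
\end{lemma}

\begin{proof}
Let $(C,a,\beta)$ be a pseudo-algebra and fix $f\colon n\to k$. Write $\iota=\iota_C$ and $\iota'=\iota_{SC}$. The equations $a\iota=1$, $Sa\,\iota'=\iota a$ and $\nu\iota'=1$ give, respectively,
\[
(a_f\iota_n)\cdot(a_k\iota_f)=1,\qquad a_k(Sa)_k\iota'_f=(a_k\iota_fa_n)\cdot a_f,\qquad a_k\nu_k\iota'_f=1.
\]
Since $a_k(Sa)_k\cong a_k\nu_k$, the composite $(a_k\iota_fa_n)\cdot a_f$ is invertible. Whiskering it with $\iota_n$ shows that $a_k\iota_f$ has a right inverse, and the first equation provides a left inverse. So $a_k\iota_f$ is invertible, and therefore so is $a_f$.

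Let $(F,\bar F)\colon(C,a,\beta)\to(D,b,\beta')$ be a lax morphism, and put $\delta=\bar F_k\,(SC)f\,\iota_n$. We use $\bar F\iota=1$ twice. The interchange law gives
\[
\delta\cdot\bigl(b_k(SF)_k\iota_f\bigr)=F_ka_k\iota_f,
\]
and the modification axiom for $\bar F$, whiskered with $\iota_n$, gives
\[
F_f\cdot(F_ka_f\iota_n)\cdot\delta=b_f(SF)_n\iota_n.
\]
Both right-hand sides are invertible. So $\delta$ has a right and a left inverse, and the second equation shows that $F_f$ is invertible.
\end{proof}

\begin{construction}\label{con:R}
Write $LC=(SC,x_C,\chi_C)$. The maps $\lambda_C=x_C\,T\iota_C\colon TC\to SC$ are 2-natural in $C$, and satisfy $\lambda\eta=\iota$ and $\nu_C\lambda_{SC}=x_C$. Put
\[
\lambda^{(2)}_C=\lambda_{SC}\,T\lambda_C,\qquad\xi_C=\chi_C\,T^2\iota_C\colon\nu\lambda^{(2)}\To\lambda\mu.
\]
Since $Lh$ is strict, $\xi\,T^2h=Sh\,\xi$ for every $h$. On pseudo-$S$-algebras, their lax morphisms and their 2-cells we define
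\[
R(C,a,\beta)=\bigl(C,\;a\lambda,\;(a\xi)\cdot(\beta\lambda^{(2)})\bigr),\qquad R(h,\bar h)=(h,\bar h\lambda),\qquad R\gamma=\gamma.
\]
\end{construction}

\begin{lemma}\label{lem:R}
This defines a 2-functor $R\colon\Alg{S}{\lax}\to\C_w$, and $R(UB,\varepsilon_B,1)=B$ for every object $B$ of $\C_w$.
\end{lemma}

\begin{proof}
Write $R(C,a,\beta)=(C,Q,\omega)$. Clearly $Q\eta=1$. We have $\lambda^{(2)}\eta_{TC}=\iota_{SC}\lambda$ and $\lambda^{(2)}\,T\eta=S\iota\,\lambda$. So the unit axioms for $\omega$ follow from those for $\beta$ and $\chi$.

For a lax morphism $(h,\bar h)$ we have $\bar h\lambda\eta=1$. Using interchange, then \eqref{mor} for $S$, and then the 2-naturality of $\lambda$, we obtain
\begin{align*}
(\bar h\lambda\mu)\cdot(\omega'\,T^2h)
&=(\bar h\lambda\mu)\cdot(a'\,Sh\,\xi)\cdot(\beta'\,S^2h\,\lambda^{(2)})\\
&=(ha\xi)\cdot\bigl[(\bar h\nu)\cdot(\beta'\,S^2h)\bigr]\lambda^{(2)}\\
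&=(ha\xi)\cdot\bigl[(h\beta)\cdot(\bar h\,Sa)\cdot(a'\,S\bar h)\bigr]\lambda^{(2)}\\
&=(h\omega)\cdot(\bar h\lambda\,TQ)\cdot\bigl(Q'\,T(\bar h\lambda)\bigr).
\end{align*}
So $R(h,\bar h)$ is a lax morphism of triples. Whiskering with $\lambda$ respects composites and the axiom for 2-cells.

For $B=(UB,Q_B,\omega_B)$, strictness of $\varepsilon_B$ gives $\varepsilon_B\lambda=Q_B\,T(\varepsilon_B\iota)=Q_B$ and $\varepsilon_B\xi=\omega_B\,T^2(\varepsilon_B\iota)=\omega_B$. This proves the last claim. In particular $R(SC,\nu,1)=LC$.

Now $(Q,\omega)$ is the composite of three lax morphisms of triples,
\[
TC\xrightarrow{\;T\iota\;}TSC\xrightarrow{\;(x,\chi)\;}LC\xrightarrow{\;R(a,\beta)\;}(C,Q,\omega).
\]
Hence it satisfies \eqref{mor}, and $(C,Q,\omega)$ is a pseudo-algebra. Finally, $R$ lands in $\C_w$ by Lemma \ref{lem:pseudo}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sS$ be a sketch and $T$ a 2-monad on $\K$. Suppose that $\K$ is locally presentable and $T$ is accessible, or more generally that $\K$ has comma and iso-comma objects and $U$ has a left adjoint. Then there are 2-equivalences
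\[
\Alg{\hT_w}{\lax}\simeq\C_w,\qquad\Alg{\hT_w}{\colax}\simeq\B_w^\colax
\]
that commute strictly with the forgetful 2-functors to $\Mod_w$, and that preserve and reflect pseudo morphisms. For the sketch $\sP$ they give
\begin{align*}
\Alg{\hT_\opl}{\lax}&\simeq\PsCat^{\mathrm s}_\ps(\Alg{T}{\lax}),\\
\Alg{\hT_\ps}{\ps}&\simeq\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps}).
\end{align*}
\end{theorem}

\begin{proof}
We construct a 2-functor $E\colon\C_w\to\Alg{S}{\lax}$ with $RE=1$ and $ER\cong1$. We repeatedly use the uniqueness in Lemma \ref{lem:extend}: two parallel algebra 2-cells, whose domain is a doubly strict morphism out of a free algebra, are equal if they agree on restriction along $\iota$.

Put $EB=(UB,\varepsilon_B,1)$. For $h\colon B\to B'$ in $\C_w$, let $\varepsilon_h\colon\varepsilon_{B'}\,Lh\To h\varepsilon_B$ be the algebra 2-cell with $\varepsilon_h\iota=1$, and put $Eh=(h,\varepsilon_h)$. Axiom \eqref{mor} reads
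\[
\varepsilon_h\nu=(\varepsilon_h\,S\varepsilon_B)\cdot(\varepsilon_{B'}\,S\varepsilon_h),
\]
and both sides restrict to $\varepsilon_h$. The 2-cells $\varepsilon_{h'h}$ and $(h'\varepsilon_h)\cdot(\varepsilon_{h'}\,Lh)$ both restrict to the identity, and $\varepsilon_1=1$. For an algebra 2-cell $\gamma\colon h\To h'$, both $\varepsilon_{h'}\cdot(\varepsilon_{B'}\,L\gamma)$ and $(\gamma\varepsilon_B)\cdot\varepsilon_h$ restrict to $\gamma$. So $E$ is a 2-functor.

By Lemma \ref{lem:R}, $RE$ is the identity on objects. Since $\varepsilon_h$ is an algebra 2-cell, $\varepsilon_hx=(\bar h\,T\varepsilon_B)\cdot(Q'\,T\varepsilon_h)$. Whiskering with $T\iota$ gives $\varepsilon_h\lambda=\bar h$. Hence $RE=1$.

Let $A=(C,a,\beta)$ be a pseudo-$S$-algebra. Then $R(a,\beta)\colon LC\to RA$ is a pseudo morphism in $\C_w$. By Lemma \ref{lem:extend} there is an invertible algebra 2-cell $\theta_A\colon\varepsilon_{RA}\To R(a,\beta)$ with $\theta_A\iota=1$. We claim that $(1,\theta_A)\colon A\to ERA$ is a morphism of pseudo-$S$-algebras, and that it is natural with respect to each lax morphism $(h,\bar h)\colon A\to A'$. The two claims are the equations
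\[
\theta_A\nu=\beta\cdot(\theta_A\,Sa)\cdot(\varepsilon_{RA}\,S\theta_A),\qquad
\bar h\cdot(\theta_{A'}\,Sh)=(h\theta_A)\cdot\varepsilon_{R(h,\bar h)}.
\]
By \eqref{cell}, $\beta$ and $\bar h$ are 2-cells of $S$-algebras, so applying $R$ makes them 2-cells of $\C_w$. Thus both are equations of algebra 2-cells, with doubly strict domains $\varepsilon_{RA}\,L\varepsilon_{RA}$ and $\varepsilon_{RA'}\,Lh$. The two sides of the first restrict to $\theta_A$, and the two sides of the second restrict to the identity. This proves the claims.

Each $(1,\theta_A)$ is invertible, and naturality in 2-cells is automatic because its underlying 1-cell is an identity. Hence $ER\cong1$. The 2-functor $R$ visibly preserves pseudo morphisms, and $E$ does so by Lemma \ref{lem:extend}.

For colax morphisms, reverse the 2-cells of $\M_w$ and invert the structure 2-cells of the algebras. Construction \ref{con:R} and the computations in Lemma \ref{lem:R} are unchanged. The last part of Lemma \ref{lem:extend} applies to every morphism of $\B_w^\colax$, so the argument above goes through with $\B^\colax_w$ in place of $\C_w$ and $\theta_A^{-1}$ in place of $\theta_A$.

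The statements for $\sP$ follow from Proposition \ref{prop:regroup}. For the second one, restrict the equivalence for $\C_\ps=\B^\lax_\ps$ to pseudo morphisms.
\end{proof}

\begin{remark}
The colax equivalence shows where general oplax functors enter: they underlie the colax morphisms of $\hT_\opl$-algebras. Since $E$ takes values in strict algebras, the theorem also holds with strict $\hT_w$-algebras in place of pseudo-algebras. It applies as well to the sketches for pseudomonoids and for non-normal pseudo-categories in \cite{abk}. In the latter case the identity assignment need not be a strict morphism.
\end{remark}

\section{Obstructions to monadicity}\label{sec:sharp}

In this section we show that the three qualifications in Theorem \ref{intro:main} are needed. To exclude every choice of monad, we use a deliberately weak notion.

\begin{definition}
A 2-functor $U\colon\B\to\A$ is \emph{weakly monadic} if $\B$ is biequivalent, compatibly with the forgetful 2-functors up to pseudonatural equivalence, to a 2-category of pseudo-algebras over $\A$ with lax or with pseudo morphisms. Here we allow the normal pseudo-algebras of a 2-monad, or all pseudo-algebras of a pseudomonad.
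\end{definition}

\begin{lemma}\label{lem:weak}
Let $U$ be weakly monadic and $X\in\A$. There is a morphism $\iota\colon X\to UL$ with the following property. For every $g\colon X\to UB$ there is $G\colon L\to B$ such that
\begin{enumerate}
\item $UG\,\iota\cong g$;
\item for every $H\colon B\to B$ with $UH\,g\cong g$, there is a 2-cell $UG\To UH\,UG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is invariant under the biequivalences in question, so we may assume that $\B$ consists of pseudo-$S$-algebras. Take $L=SX$ and $G=b\,Sg$, where $b$ is the structure map of $B$. Then (i) is the unit law, and the 2-cell in (ii) is $b\,Sg\cong b\,SH\,Sg\To Hb\,Sg$.
\end{proof}

\begin{construction}
Let $E$ be a category with an object $e$. The strict double category $B_E$ has objects $x,y,z$ and only identity arrows. Besides units, it has one proarrow $u$ from $x$ to $y$, one proarrow $v$ from $y$ to $z$, and the category $E$ of proarrows and cells from $x$ to $z$. We put $u\otimes v=e$. Every composable triple of proarrows contains a unit. So a functor $h\colon E\to E$ and an arrow $h(e)\to e$ define an oplax functor $H\colon B_E\to B_E$ that fixes $u$ and $v$.

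Let $X$ be the double category with objects $x,y,y',z$, with non-unit proarrows $u$ from $x$ to $y$ and $v$ from $y'$ to $z$, and with only identity arrows and cells. Let $X'$ be obtained from $X$ by adding an invertible arrow $y\to y'$, its inverse, and their unit cells. Identifying $y$ with $y'$ gives strict functors $g$ from $X$ and from $X'$ to $B_E$, and $Hg=g$.
\end{construction}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $T$ be the poset reflection, a finitary 2-monad on $\Cat$. The forgetful 2-functor $\PsCat^{\mathrm s}_\opl(\Alg{T}{\lax})\to\Dbl_\opl$ is not weakly monadic.
\item There is a finitary 2-monad $T$ on a locally presentable 2-category $\K$ such that no 2-monad $S$ on $\PsCat_\ps(\K)$ has $\Alg{S}{\ps}\cong\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps})$ over $\PsCat_\ps(\K)$.
\item There is a 2-monad $T$ on $\Cat$ such that neither $\PsCat^{\mathrm s}_\opl(\Alg{T}{\lax})\to\Dbl_\opl$ nor $\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps})\to\Dbl_\ps$ is weakly monadic.
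\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
In both cases $T$ will be the reflection onto a full replete sub-2-category. The carrier of a pseudo-algebra is a retract of an object of this sub-2-category, and so belongs to it. Its unit is then invertible, and normality forces all structure 2-cells to be identities. So $\Alg{T}{\lax}$ and $\Alg{T}{\ps}$ both coincide with the sub-2-category.

(i) The domain consists of the categories internal to posets and all oplax functors between them. Take $E=(\mathbb Z,\le)$, $e=0$ and $h(n)=n-1$. Suppose that $\iota\colon X'\to L$ is as in Lemma \ref{lem:weak}, and let $G$ correspond to $g\colon X'\to B_E$. Since $L_0$ is a poset, $\iota y=\iota y'$. So $\iota u\otimes\iota v$ exists, and $G$ sends it to a proarrow from $x$ to $z$, that is, to an integer $n$. The 2-cell $G\To HG$ gives $n\le n-1$, a contradiction.

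(ii) Let $\K=(1+1)/\Cat$. Its objects are categories with two base points, and its 2-cells have identity components at the base points. Let $T$ identify the base points, by pushout along $1+1\to1$. This 2-monad is finitary. A pseudo-category in $\K$ is a double category with two chosen objects, and $\PsCat^{\mathrm s}_\ps(\Alg{T}{\ps})$ is the full sub-2-category on which the two coincide.

Take $E=\mathbf I$ and let $h$ exchange its two objects. Then $H$ is a pseudofunctor with $H^2=1$. Choose the base points $y,y$ in $B_E$ and $y,y'$ in $X$. If $S$ exists, then $B_E$ carries exactly one pseudo-algebra structure $(b,\beta)$. Its conjugate $(Hb\,SH,\,H\beta\,S^2H)$ is also such a structure, so $Hb\,SH=b$. Hence $G=b\,Sg$ satisfies
\[
HG=Hb\,S(Hg)=Hb\,SH\,Sg=G.
\]
The base points of $SX$ coincide, because $SX$ carries an algebra structure. So $\iota u\otimes\iota v$ exists in $SX$, where $\iota$ is the unit of $S$. Its image under $G$ is an object of $\mathbf I$ fixed by $h$, a contradiction.
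\end{proof}

For the last part we build arbitrarily large internal categories from a fixed set of generators. This is the strategy used by Bowler, Goncharov, Levy and Schr\"oder \cite{bgls} to show that tensor products of monads need not exist.

\begin{proof}[Proof of \textup{(iii)}]
Let $\V$ be the category of sets with a constant $0$ and a $\kappa$-ary operation $\theta_{\kappa,n}$ for every infinite cardinal $\kappa$ and every $n\in\mathbb N$, subject to two rules:
\begin{enumerate}[label=(\alph*)]
\item $\theta_{\kappa,n}(x)=0$ if the sequence $x$ takes fewer than $\kappa$ values;
\item $\theta_{\kappa,n}(x)$ does not change if some entries of $x$ that are values of operations $\theta_{\kappa',n'}$ are replaced by $0$.
\end{enumerate}
Both rules are families of equations. The free algebra on a set $A$ is
\[
A+\{0\}+\{(\kappa,n,x)\mid x\in(A+\{0\})^\kappa\text{ takes }\kappa\text{ values}\},
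\]
which is a set. To evaluate $\theta_{\kappa,n}$ on a sequence $x$ in this set, let $\hat x$ be $x$ with all entries outside $A$ replaced by $0$. The value is $(\kappa,n,\hat x)$ if $\hat x$ takes $\kappa$ values, and $0$ otherwise. This satisfies (a) and (b). The same two rules in an algebra $B$ show that every function $A\to B$ extends uniquely to a homomorphism.

Being equational with free algebras, $\V$ is monadic over $\Set$ by Beck's theorem. Composing with the adjunction between $\pi_0$ and the inclusion of discrete categories gives a 2-monad $T$ on $\Cat$. A retract of a discrete category is discrete, so $\Alg{T}{\lax}=\Alg{T}{\ps}\cong\V$. Both domains in (iii) therefore consist of the categories internal to $\V$.

Fix an uncountable cardinal $\Lambda$. Let $V$ be the $\mathbb F_2$-vector space with basis $(b_\beta)_{\beta<\Lambda}$, and let $M=\bigoplus_{n\in\mathbb N}V$, with injections $j_n$. For $\kappa\le\Lambda$, let $M_\kappa$ be spanned by the $j_nb_\beta$ with $\beta<\kappa$. We make $M$ an object of $\V$ with linear operations.

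Let $\kappa<\Lambda$ be infinite. Let $W_\kappa\subseteq M^\kappa$ be the subspace of sums $y+z$ where $y$ takes fewer than $\kappa$ values and the entries of $z$ have a bounded number of non-zero components in $\bigoplus_nV$. Identify the index set $\kappa$ with $\kappa\times\kappa\times\mathbb N$, and for $J\subseteq\kappa$ put
\[
x^J(\gamma,\beta,n)=\begin{cases}j_0b_\beta+\dots+j_nb_\beta&\text{if }\gamma\in J,\\0&\text{otherwise.}\end{cases}
\]
The map $J\mapsto x^J$ is linear with respect to symmetric difference.

Suppose that $x^J=y+z\in W_\kappa$ and $\gamma\in J$. Fewer than $\kappa$ of the $b_\beta$ occur in $y$, so we can choose $\beta<\kappa$ for which $b_\beta$ does not occur. Then $z(\gamma,\beta,n)$ has at least $n+1$ non-zero components for every $n$, which is impossible. So the $x^J$ span a subspace of dimension $2^\kappa$ in $M^\kappa/W_\kappa$.

Hence there is a linear map $\theta_\kappa\colon M^\kappa\to V$ that vanishes on $W_\kappa$ and such that every $b_\beta$ with $\beta<\kappa^+$ is of the form $\theta_\kappa(x^J)$. Put $\theta_{\kappa,n}=j_n\theta_\kappa$, and put $\theta_{\kappa,n}=0$ for $\kappa\ge\Lambda$. Rule (a) holds by construction. Rule (b) holds because a value of an operation has at most one non-zero component. Since the operations are linear, $(M,+)$ is a one-object category $B$ internal to $\V$.

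Let $Y$ be the countable group $M_{\aleph_0}$, regarded as a one-object category internal to discrete categories. It does not depend on $\Lambda$. Suppose that $\iota\colon Y\to L$ is as in Lemma \ref{lem:weak}, and choose $\Lambda>|L_1|$. There is an internal functor $G\colon L\to B$ in $\V$ such that $G\iota$ is the inclusion. Let $N\subseteq M$ be the image under $G$ of the endomorphisms of the object $0\in L_0$. It is a submonoid of $M$.

Take a sequence $x\in M^\kappa$ with entries in $N\cup M_{\aleph_0}$. It lifts along $G$ to a sequence $\tilde x$ in $L_1$, each entry of which is an endomorphism of $0$ or of $\iota(*)$. The sequences $s\tilde x$ and $t\tilde x$ take at most two values. So $\theta_{\kappa,n}(\tilde x)$ is an endomorphism of $0$ by (a), and $\theta_{\kappa,n}(x)\in N$.

For $\kappa<\Lambda$, applying this to the $x^J$ shows that $M_\kappa\subseteq N\cup M_{\aleph_0}$ implies $M_{\kappa^+}\subseteq N$. Taking unions at limit cardinals, we get $M=N\cup M_{\aleph_0}$ by induction. Thus $|L_1|\ge|N|=\Lambda$, a contradiction.
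\end{proof}

\section{Proper double factorization systems}\label{sec:proper}

We close by returning to factorization systems. An orthogonal factorization system is \emph{proper} if its left class consists of epimorphisms and its right class of monomorphisms.

The \emph{Freyd completion} $\Fr A$ is the quotient of the arrow category $A^\to$ that identifies parallel squares with the same diagonal. Grandis \cite[Sections 2--4]{grandis} proved that $\Fr$ is a quotient of the squaring 2-monad, and that its pseudo-algebras are exactly those pseudo-algebras for the squaring 2-monad whose factorization system is proper. The quotient $A^\to\to\Fr A$ is full and bijective on objects, and $(A^\to)^\to\to\Fr^2A$ is surjective on objects. So the two 2-monads give the same morphisms and 2-cells between these algebras.

In \cite{dofs}, a DOFS is a pseudo-category of categories with factorization systems whose source, target and identity are strict and whose composition preserves both classes. For a lax DOFS, composition need only preserve the right class. We call either kind \emph{proper} if both of its factorization systems are proper. An example is the lax DOFS of componentwise surjections and injections on spans of sets \cite[Section 3]{dofs}.

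\begin{corollary}
There are 2-monads on $\Dbl_\opl$ and $\Dbl_\ps$ whose pseudo-algebras are, up to isomorphism, the proper lax DOFS and the proper DOFS respectively. No levelwise lifting of $\Fr$ satisfies \eqref{isops}.
\end{corollary}

\begin{proof}
The hom-set $\Fr A(f,g)$ is the image of the map that sends a square $f\to g$ to its diagonal. Images commute with filtered colimits of sets, so $\Fr$ is finitary. The first claim now follows from Theorem \ref{thm:main}.

For the second, let $B$ be generated by $f\colon0\to1$ and $v,v'\colon1\to2$, subject to $vf=v'f=d$. Let $B_v$ and $B_{v'}$ be the subcategories that omit $v'$ and $v$ respectively. The functors from $A=B+B_v$ and $A'=B+B_{v'}$ to $B$ are split epimorphisms, and their pullback has $B_v\cap B_{v'}$ as a summand.

The squares $(d,v)\colon f\to1_2$ in $B_v$ and $(d,v')\colon f\to1_2$ in $B_{v'}$ have the same diagonal. So they define an arrow of $\Fr A\times_{\Fr B}\Fr A'$. But $\Fr(B_v\cap B_{v'})$ has no arrow $f\to1_2$, because $B_v\cap B_{v'}$ has no arrow $1\to2$. Hence the comparison functor is not full, and Theorem \ref{thm:levelwise} gives the claim.
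\end{proof}

\end{document}
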